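\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Property G for links via the minus version of link Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
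\maketitle

\begin{abstract}
Gabai proved that a minimal genus Seifert surface of a non-trivial knot in $S^3$ stays norm-minimizing and incompressible when it is capped off in the $0$-surgery. For links this fails, because of handle slides. In this paper we prove a version that holds for any number of components: a norm-minimizing spanning surface without planar components can always be capped off in this way along some non-empty sublink. The result holds in every L-space, and for all non-meridional boundary slopes. As an application, if non-meridional slopes on the components of a link in $S^3$ all have the same normal closure in the link group, then any two of them cobound an annulus. The proof shows that a part of the link Floer complex supported at a single point survives in every Dehn surgery that is non-trivial on each component.
\end{abstract}

\tableofcontents

\section{Introduction}
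\subsection{Statement of results}

Sutured manifolds and their Floer homologies are among the main tools for studying surfaces under Dehn surgery. The model result is due to Gabai \cite{Ga}: if $S$ is a minimal genus Seifert surface of a non-trivial knot in $S^3$, then $S$ caps off to an incompressible norm-minimizing surface in the $0$-surgery. This implies Property R. Ni \cite{Ni1} gave the name Property G to the norm-minimizing statement, together with its analogue for fibrations, and proved it for null-homologous knots in L-spaces. On the Floer side, a knot exterior is related to its fillings through the minus version of knot Floer homology. Etnyre, Vela-Vick and Zarev \cite{EVZ} described this version as a limit of sutured homologies. Li \cite{Li} used such limits to construct it in monopole and instanton theory, and studied it for the dual knot of a surgery.

For links, the literal analogue of Gabai's theorem is false. Sliding one component over another can change the Thurston norm without changing the surgered manifold. Sela \cite{Se} and Baker and Taylor \cite{BT} showed, under mild hypotheses, that only finitely many fillings of a given boundary torus make the norm drop unexpectedly. Those results leave room for a given surface to be exceptional on every torus at once. In this paper, we use the minus version for the dual link to prove a theorem that applies to each individual surface.

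We first fix some notation. Floer homology is taken over $\F=\mathbb{Z}/2$. Suppose $L=K_1\cup\dots\cup K_m$ is a link in a rational homology sphere $Y$, with exterior $X$ and meridians $\mu_i$. Suppose $\la_i$ is an oriented slope on the $i$-th boundary torus. For $J\subset\{1,\dots,m\}$, let $X_J$ be the result of filling $X$ along the slopes $\la_i$ with $i\in J$, and let $K_i^*$ be the cores of the fillings. A surface $S\subset X$ whose boundary consists of copies of the $\la_i$ caps off to a surface $S_J\subset X_J$. Its class $\al$ then gives a class $\al_J\in H_2(X_J,\partial X_J)$. We write $x$ for the Thurston norm.

\begin{defn}\label{defn_spanning}
A {\it spanning surface} of $L$ is a properly embedded oriented surface $S\subset X$ without closed components so that, for each $i$, the boundary of $S$ on the $i$-th torus consists of $n_i\geq1$ coherently oriented copies of a slope $\la_i\neq\pm\mu_i$.
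\end{defn}

Seifert surfaces are the basic examples.

\begin{thm}\label{thm_main}
Suppose $Y$ is an L-space, for example $S^3$, and $L\subset Y$ is a link with irreducible exterior. Suppose further that $S$ is a norm-minimizing spanning surface of $L$ with no planar component. Then there is a non-empty set $J\subset\{1,\dots,m\}$ with the following properties.

(1) The surface $S_J$ is norm-minimizing and incompressible in $X_J$.

(2) There are positive integers $r_i$, for $i\in J$, so that every embedded oriented sphere $P\subset X_J$ satisfies
$$\sum_{i\in J}r_i\,(K_i^*\cdot P)=0.$$

In particular, for $\al=[S]$,
$$x(\al)=\max_{J\neq\emptyset}\Big(x(\al_J)+\sum_{i\in J}n_i\Big).$$
\end{thm}

When $m=1$, the only choice is $J=\{1\}$, and we recover the statement of Gabai quoted above. When $m=2$, there are links for which $J$ must be proper, and links for which it cannot be. See Subsection \ref{subsec_examples}. We do not know of an earlier result of this kind for $m\geq 2$, even in $S^3$.

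The hypothesis on $Y$ can be weakened. Write $\Delta$ for the distance between two slopes.

\begin{thm}\label{thm_quantitative}
Theorem \ref{thm_main} holds in every rational homology sphere $Y$ for which
\begin{equation}\label{eq_bound}
\dim_{\F}HF_{\rm red}(Y)<2\prod_{i=1}^m\Delta(\mu_i,\la_i).
\end{equation}
\end{thm}

The constant $2$ cannot be increased. Our next result concerns link groups. By a theorem of Magnus, two elements of a free group with the same normal closure are conjugate up to inversion. Ito, Motegi and Teragaito \cite{IMT} proved the corresponding statement for two slopes on one non-trivial knot. We treat slopes on different components.

\begin{thm}\label{thm_magnus}
Suppose $Y$ is an integer homology sphere L-space and $L\subset Y$ is a link with $m\geq2$ components. Suppose further that $\la_1,\dots,\la_m$ are non-meridional slopes, one on each component, with the same normal closure in $\pi_1(X)$. Then any two of them cobound a properly embedded annulus in $X$.
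\end{thm}

For example, if each of two disjoint framed knots in $S^3$ becomes a $0$-framed unknot after surgery on the other, then the two framed knots are parallel. Combining the theorems gives a precise answer for two components.

\begin{cor}\label{cor_two}
Suppose $L\subset S^3$ is a non-split oriented two-component link, and $S$ is a norm-minimizing Seifert surface of $L$ that is not an annulus. Then $S_{\{1\}}$ or $S_{\{2\}}$ is norm-minimizing and incompressible, unless $L$ consists of two coherently oriented, $0$-framed parallel copies of a knot.
\end{cor}

\begin{rem}
These results fall short of a full extension of Gabai's theory. We do not prove that $X_J$ is irreducible, we do not construct a foliation transverse to the cores, and we do not treat the fibred half of Property G. The method also leaves open whether null-homotopic knots in arbitrary $3$-manifolds have Property G. We work in Heegaard Floer theory because we need a surgery formula at the chain level, and we do not have a proof internal to the monopole or instanton theories of \cite{Li}.
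\end{rem}

\subsection{Outline of the proof}

Let $Z=X_{\{1,\dots,m\}}$, and let $L^*=\bigcup K_i^*\subset Z$ be the dual link. For each spin${}^c$ structure $\s$ on $Z$, the link Floer complex $C(\s)$ of $L^*$ is a free module over
$$R=\F[U_1,V_1,\dots,U_m,V_m].$$
We regard it as a family of complexes over the affine space of dimension $2m$. Its {\it support} is the set of points where the homology does not vanish. The fibre at the origin is a sutured Floer complex of $X$, so it detects $x(\al)$. The fibres along the coordinate strata are twisted Floer complexes of the fillings $X_J$.

Choose $\s$ to be extremal in the direction of $\al$. If the support of $C(\s)$ contains a curve through the origin, then the coordinates that are not identically zero on the curve determine a set $J$. The adjunction inequality in $X_J$ then shows that $S_J$ is norm-minimizing, and the orders of vanishing of the coordinates give the integers $r_i$. This step is carried out in Section \ref{sec_curves}.

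Otherwise, the origin is an isolated point of the support. In Section \ref{sec_splitting}, we show that the homology supported there is a finite-dimensional direct summand of $HF^-(Y)$, which is impossible in an L-space. The reason is that, in Zemke's link surgery formula \cite{Ze3}, every map out of the link Floer complex inverts at least one variable.

Deducing Property G from surgery formulas goes back to Ozsv\'ath and Szab\'o \cite{OSknot} and Ni \cite{Ni1,Ni2}. For one component, the summand above corresponds to a closed component, parallel to $\la_1$, of the immersed curve of Hanselman, Rasmussen and Watson \cite{HRW}. The support takes the place of that picture when there are several components.

\section{Preliminaries}
\subsection{Link Floer complexes and the Thurston norm}

We keep the notation $X$, $\la_i$, $Z$, $L^*$ and $R$ from the introduction. Thus $\la_i$ is a meridian of $K_i^*$. Orient $K_i^*$ so that, if $\al\in H_2(X,\partial X)$ has $\partial\al=\sum n_i\la_i$, then its capped class $\widehat{\al}\in H_2(Z)$ satisfies $K_i^*\cdot\widehat{\al}=n_i$.

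Pick a Heegaard diagram for $(Z,L^*)$ with two base points $w_i,z_i$ on each component. A generator, together with a choice of one base point from each pair, determines a spin${}^c$ structure on $Z$. We name the base points so that replacing $w_i$ by $z_i$ adds $P.D.[K_i^*]$.

Let $C(\s)$ be the link Floer complex of \cite{OSlink,Ze1}, computed from a strongly $\s$-admissible diagram. It is the free $R$-module on the generators that give $\s$ when all the $w_i$ are chosen. A disk $\phi$ is counted with weight
$$\prod_iU_i^{n_{w_i}(\phi)}V_i^{n_{z_i}(\phi)}.$$
The complex is finitely generated, and its homotopy type over $R$ is an invariant. The products $U_iV_i$ act on it by homotopic maps. We do not use homological gradings.

Setting every variable to zero and summing over $\s$ gives the sutured Floer complex \cite{Ju1} of $X$, with two sutures of slope $\la_i$ on the $i$-th torus. We write $\widehat{HFL}(\s)$ for the summands of its homology. For $\be\in H_2(Z)$, define
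$$h_{\be}(\s)=c_1(\s)[\be]+\sum_iK_i^*\cdot\be.$$
This is the average of the Chern numbers given by the $w$ and by the $z$ base points. So the conjugation symmetry changes its sign.

\begin{thm}[Friedl, Juh\'asz and Rasmussen \cite{FJR}]\label{thm_norm}
Suppose $X$ is irreducible and is not a solid torus, and $\partial\al=\sum n_i\la_i$. Then the largest and the smallest values of $h_{\widehat{\al}}(\s)$, among those $\s$ with $\widehat{HFL}(\s)\neq0$, are $x(\al)$ and $-x(\al)$.
\end{thm}

The statement in \cite{FJR} is that the breadth of sutured Floer homology equals the sutured Thurston norm. Here that norm is $x(\al)$, since $\partial\al$ is parallel to the sutures. So the extreme values of $h_{\widehat{\al}}$ differ by $2x(\al)$, and conjugation places them symmetrically about zero.

\subsection{Twisted coefficients}

Suppose $\K$ is a field containing $\F$, and $p\in\K^{2m}$. Evaluating the variables at $p$ gives a complex $C(\s)|_p$ of vector spaces over $\K$. For a periodic domain representing $\be$, the number $n_{z_i}-n_{w_i}$ equals $K_i^*\cdot\be$, up to a universal sign. So $C(\s)|_p$ is a Floer complex with twisted coefficients. We need two consequences of standard results.

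\begin{lem}\label{lem_infinity}
Suppose $H_*(C(\s)|_p)\neq0$ and some product $U_i(p)V_i(p)$ is non-zero. Then all these products have a common value $w\neq 0$. Moreover, for $\be\in H_2(Z)$ and $k_i=K_i^*\cdot\be$, we have
$$\prod_iV_i(p)^{k_i}=w^{\pm(h_{\be}(\s)-\sum k_i)/2}\quad{\rm and}\quad\prod_iU_i(p)^{k_i}=w^{\pm(h_{\be}(\s)+\sum k_i)/2}.$$
The signs depend only on conventions.
\end{lem}

\begin{proof}
The first statement holds because $U_iV_i-U_jV_j$ is null-homotopic. The weight of a disk can now be written as
$$w^{\sum n_{w_i}}\prod_i V_i(p)^{n_{z_i}-n_{w_i}}.$$
So $C(\s)|_p$ is a specialization of the totally twisted complex $\underline{CF}^{\infty}(Z,\s)$ with $m$ base points. The extra base points only produce extra copies of the singly pointed complex.

Ozsv\'ath and Szab\'o computed that the group ring element $e^{\be}$ acts on $\underline{HF}^{\infty}(Z,\s)$ as $U^{\pm c_1(\s)[\be]/2}$. See \cite{OSprop} and the proof of Lemma 2.3 in \cite{OSsymp}. A specialization that violates this relation is therefore acyclic. This gives the first identity. The second follows in the same way from the $z$ base points.
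\end{proof}

Now suppose $p\neq0$ and $U_i(p)V_i(p)=0$ for every $i$. Let $J$ be the set of those $i$ with $(U_i(p),V_i(p))\neq(0,0)$. For $i\in J$, define
\begin{equation}\label{eq_t}
(t_i,e_i)=\begin{cases}(V_i(p),\,1)&{\rm if}~V_i(p)\neq0,\\ (U_i(p)^{-1},\,-1)&{\rm if}~U_i(p)\neq0.\end{cases}
\end{equation}

\begin{lem}\label{lem_twisted}
In the above setting, suppose $H_*(C(\s)|_p)\neq0$. Then the following hold.

(1) For $j\notin J$, the slope $\la_j$ does not bound a disk in $X_J$.

(2) Every embedded oriented sphere $P\subset X_J$ satisfies $\prod_{i\in J}t_i^{K_i^*\cdot P}=1$.

(3) If $\partial\al=\sum n_i\la_i$, then
$$\Big|h_{\widehat{\al}}(\s)-\sum_{i\in J}e_in_i\Big|\leq x(\al_J).$$
\end{lem}

\begin{proof}
For $j\notin J$, disks avoid both $w_j$ and $z_j$. For $i\in J$, they avoid one base point, which is $w_i$ if $e_i=1$ and $z_i$ if $e_i=-1$, and they are weighted by $t_i^{n_{z_i}-n_{w_i}}$. Let $M$ be $X_J$ with $|J|$ balls removed. Give it one suture on each sphere and two sutures of slope $\la_j$ on each remaining torus. Then $C(\s)|_p$ computes a summand of the sutured Floer homology of $M$, twisted by the character
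$$\omega(\be)=\prod_{i\in J}t_i^{\pm K_i^*\cdot\be}.$$
We may compute this homology from any admissible diagram of $M$.

If $\la_j$ bounds a disk, then $M$ has a connected summand that is a solid torus with two meridional sutures. That summand has a diagram with no generators, which proves (1).

In (2), a separating sphere has zero intersection number with each $K_i^*$. A non-separating sphere splits off a summand $S^1\times S^2$. This contributes the tensor factor $\K\xrightarrow{\,1-\omega(P)\,}\K$ to the twisted complex, as in \cite{Ni1}. So $\omega(P)=1$.

For (3), put
$$h'(\be)=h_{\be}(\s)-\sum_{i\in J}e_i\,K_i^*\cdot\be.$$
This is the average of the two Chern numbers obtained by using the avoided base points for $i\in J$, and either all $w_j$ or all $z_j$ for $j\notin J$. So conjugation on $M$ changes its sign.

Represent $\al_J$ by a norm-minimizing surface whose boundary is coherently oriented on each torus. By (1), it has no disk components. Replace each sphere component by a torus, by adding a trivial handle. As $h'$ is linear, it suffices to show that $|h'(\widehat F)|\leq-\chi(F)$ for each component $F$, where $\widehat F\subset Z$ is the capped surface.

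This is the adjunction inequality. If $F$ is closed, it is given by the proof of Theorem 7.1 in \cite{OSprop}, with all base points placed outside the periodic domain used there. If $F$ has boundary, apply Juh\'asz's adjunction inequality \cite{Ju2} to $F$ and to $-F$. Since $\partial F$ misses the sutures, this confines $h'(\widehat F)$ to a fixed interval of length $-2\chi(F)$. Both arguments exhibit an admissible diagram with no generators in the excluded spin${}^c$ structures, so they hold for all twistings at once. By conjugation, the set of values realized by some twisting is symmetric about zero. The inequality follows.
\end{proof}

\subsection{The link surgery formula}

We use Zemke's extension \cite{Ze3} of the Manolescu--Ozsv\'ath formula \cite{MO}. It allows homologically essential links, which is necessary for $L^*$.

\begin{defn}[Zemke \cite{Ze2}]
The {\it surgery algebra} $\cK$ has two idempotents $I_0$ and $I_1$, with
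$$I_0\cK I_0=\F[U,V],\qquad I_1\cK I_1=\F[W,T^{\pm1}],\qquad I_0\cK I_1=0,$$
$$I_1\cK I_0=\F[W,T^{\pm1}]\,\sigma\oplus\F[W,T^{\pm1}]\,\tau.$$
The relations are
\begin{equation}\label{eq_relations}
\sigma U=WT^{-1}\sigma,\quad\sigma V=T\sigma,\quad\tau U=T^{-1}\tau,\quad\tau V=WT\tau.
\end{equation}
Let $\cD$ be the left $\cK$-module with $I_0\cD=\F[U,V]$ and $I_1\cD=\F[W,T^{\pm1}]$, in which $\sigma$ and $\tau$ both send $1\in I_0\cD$ to $1\in I_1\cD$.
\end{defn}

The idempotents $I_{\varepsilon}$ of $\cK^{\otimes m}$ are indexed by $\varepsilon\in\{0,1\}^m$. A {\it type D structure} consists of a vector space $\cX=\bigoplus\cX_{\varepsilon}$ and a map $\delta(\xi)=\sum\xi'\otimes a_{\xi'\xi}$. Here, $a_{\xi'\xi}\in I_{\varepsilon'}\cK^{\otimes m}I_{\varepsilon}$ when $\xi\in\cX_{\varepsilon}$ and $\xi'\in\cX_{\varepsilon'}$, and the matrix $(a_{\xi'\xi})$ squares to zero. For a left module $N$, we obtain a complex
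$$\cX\boxtimes N=\bigoplus_{\varepsilon}\cX_{\varepsilon}\otimes I_{\varepsilon}N,\qquad\partial(\xi\otimes b)=\sum\xi'\otimes a_{\xi'\xi}\,b.$$
The differential never decreases $\varepsilon$. So the summand $\varepsilon=0$ is a quotient complex.

\begin{thm}[Zemke \cite{Ze3}]\label{thm_zemke}
Suppose $L^*$ is an $m$-component link in a closed connected oriented $3$-manifold $Z$, and $Y$ is obtained by surgery along a longitude of each component. Then there is a finitely generated type D structure $\cX$ over the completion of $\cK^{\otimes m}$ so that the following hold for the completed complex $\cX\boxtimes\cD^{\otimes m}$.

(1) Its homology is the completed module $HF^-(Y)$. The module variable acts as $U_1V_1$ or $W_1$, according to the idempotent.

(2) Its quotient complex at $\varepsilon=0$ is homotopy equivalent over $R$ to the completion of $\bigoplus_{\s}C(\s)$.
\end{thm}

\begin{rem}
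The details of the completion play no role below. We only use that multiplication by a monomial is continuous, and that the completion of $R$ maps to the power series ring $\widehat{R}=\F[[U_1,V_1,\dots,U_m,V_m]]$.
\end{rem}

\section{The splitting property}\label{sec_splitting}
\subsection{The support of a complex}

Let $\overline{\F}$ be the algebraic closure of $\F$, and let $\m\subset R$ be the ideal generated by all the variables.

\begin{defn}
Suppose $C$ is a finitely generated free complex over $R$. Its {\it support} is
$$\supp(C)=\{p\in\overline{\F}^{2m}~|~H_*(C|_p)\neq0\}.$$
\end{defn}

The support is the locus where the rank of $\partial$ is less than half the rank of $C$. So it is Zariski closed, and it is defined over $\F$.

\begin{lem}\label{lem_isolated}
Suppose the origin is an isolated point of $\supp(C)$. Then there are $f\in R$ with $f(0)=1$, and $k\geq1$, so that the following hold.

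(1) For each variable $g$ of $R$, multiplication by $fg^k$ on $C$ is null-homotopic over $R$.

(2) The submodule $H^{\circ}=f\cdot H_*(C)$ is non-zero and finite-dimensional over $\F$, and $f$ acts invertibly on it.

(3) The natural map $H^{\circ}\to H_*(C\otimes_R\widehat{R})$ is an isomorphism.
\end{lem}

\begin{proof}
Let $\mathfrak{a}\subset R$ be the ideal of elements that act by null-homotopic maps. Suppose $p\notin\supp(C)$, and let $\mathfrak{p}$ be the corresponding maximal ideal. Choose a contraction of $C/\mathfrak{p}C$, and lift it to an endomorphism $H$ of $C$. The chain map $\partial H+H\partial$ is the identity modulo $\mathfrak{p}$, so it is invertible over $R_{\mathfrak{p}}$. Hence $C_{\mathfrak{p}}$ is contractible, and $\mathfrak{a}\not\subset\mathfrak{p}$. We conclude that the zero set of $\mathfrak{a}$ lies in $\supp(C)$.

Pick $f_0\in R$ that vanishes on the closed set $\supp(C)\setminus\{0\}$ and has $f_0(0)=1$. For each variable $g$, the product $f_0g$ vanishes on $\supp(C)$. By the Nullstellensatz, there is a $k$ with $(f_0g)^k\in\mathfrak{a}$ for all $g$. Taking $f=f_0^k$ proves (1).

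By (1), the finitely generated module $H^{\circ}$ is killed by a power of $\m$. So it is finite-dimensional, and $f\in1+\m$ is invertible on it. Since $\widehat R$ is flat over $R$ and $f$ is a unit in $\widehat R$, we have
$$H^{\circ}=H^{\circ}\otimes_R\widehat R=H_*(C)\otimes_R\widehat R=H_*(C\otimes_R\widehat R),$$
which is (3). Finally, suppose this module is zero. Dividing $C\otimes_R\widehat R$ by the variables one at a time, the long exact sequences give $H_*(C/\m C)=0$. This contradicts $0\in\supp(C)$.
\end{proof}

\subsection{Summands that survive every surgery}

\begin{prop}\label{prop_splitting}
Suppose $Y$ is a rational homology sphere obtained by filling $X$ along slopes $\mu_i$, with $\Delta_i=\Delta(\mu_i,\la_i)\geq1$ for all $i$. Let $\mathfrak{S}$ be the set of those $\s$ for which the origin is an isolated point of $\supp(C(\s))$. Then $HF^-(Y)$ has a direct summand isomorphic to the sum of $\prod_i\Delta_i$ copies of
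$$\bigoplus_{\s\in\mathfrak{S}}H_*(C(\s)\otimes_R\widehat R).$$
In particular,
$$\dim_{\F}HF_{\rm red}(Y)\geq|\mathfrak{S}|\cdot\prod_{i=1}^m\Delta_i.$$
\end{prop}

\begin{proof}
The set $\mathfrak{S}$ is finite, because sutured Floer homology is finite-dimensional. We may assume it is not empty. Let $C=\bigoplus_{\s\in\mathfrak{S}}C(\s)$, and let $f$, $k$ and $H^{\circ}$ be given by Lemma \ref{lem_isolated}.

{\bf Case 1.} Every $\Delta_i$ equals $1$. Let $\cX$ be as in Theorem \ref{thm_zemke}, and let $Q$ be the quotient of $\cX\boxtimes\cD^{\otimes m}$ at $\varepsilon=0$. There are $R$-linear chain maps
$$C\xrightarrow{~\iota~}Q\xrightarrow{~\pi~}C\otimes_R\widehat R$$
whose composition is homotopic to the natural map.

Besides $\cD$, we can use the left module $\cK I_0$. Define the completed complex
$$\cP=\cX\boxtimes(\cK I_0)^{\otimes m}.$$
Right multiplication makes $\cP$ a complex of $R$-modules. The module map $\cK I_0\to\cD$ given by $a\mapsto a\cdot1$ is an isomorphism in the idempotent $I_0$. It induces chain maps
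\begin{equation}\label{eq_factor}
\cP\longrightarrow\cX\boxtimes\cD^{\otimes m}\longrightarrow Q.
\end{equation}
By (\ref{eq_relations}), both maps respect the action of $U_1V_1$. Their composition $q$ is the projection of $\cP$ to its own summand $\varepsilon=0$. So $q$ is $R$-linear and surjective. Let $\cP'$ be its kernel.

{\bf Claim.} A power of $f$ annihilates $H_*({\rm Hom}_R(C,\cP'))$.

To prove the claim, filter $\cP'$ by the number of non-zero entries of $\varepsilon$. The associated graded complex is a finite direct sum of complexes $G$. There is one for each $\varepsilon\neq0$ and each choice of $\sigma$ or $\tau$ at the positions where $\varepsilon_i=1$. By (\ref{eq_relations}), right multiplication by $V_i$ is invertible on $G$ if $\sigma$ was chosen at $i$. Likewise, right multiplication by $U_i$ is invertible if $\tau$ was chosen. In either case, some variable $g$ acts invertibly on $G$.

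On the other hand, $fg^k$ acts as zero on $H_*({\rm Hom}_R(C,G))$, by Lemma \ref{lem_isolated}. Hence $f$ acts as zero. The functor ${\rm Hom}_R(C,-)$ is exact because $C$ is free, and the filtration is finite. So the claim follows from the long exact sequences.

Now consider the exact sequence
$$H_*({\rm Hom}_R(C,\cP))\xrightarrow{~q~}H_*({\rm Hom}_R(C,Q))\longrightarrow H_*({\rm Hom}_R(C,\cP')).$$
By the claim, there are $N$ and an $R$-linear chain map $j:C\to\cP$ with $q\circ j\simeq f^N\iota$. Combining $j$, (\ref{eq_factor}) and $\pi$, we obtain maps
$$H^{\circ}\longrightarrow HF^-(Y)\longrightarrow H_*(C\otimes_R\widehat R)\cong H^{\circ}$$
that respect the action of $U_1V_1$. Their composition is $f^N$, which is an isomorphism. So $H^{\circ}$ is a direct summand of $HF^-(Y)$.

{\bf Case 2.} The $\Delta_i$ are arbitrary. As in \cite{OSrat}, the filling along $\mu_i$ is a longitudinal surgery on $K_i^*\#O_i$. Here, $O_i$ is the core of a Heegaard solid torus in a lens space with first homology of order $\Delta_i$. The knot complex of $O_i$ has $\Delta_i$ generators and zero differential. By the connected sum formula, the complex of the new link is a sum of $\prod\Delta_i$ copies of that of $L^*$. So Case 1 applies to the new link.

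In both cases, the summand is finite-dimensional. It therefore lies in the torsion submodule of $HF^-(Y)$, which is $HF_{\rm red}(Y)$. Each $\s\in\mathfrak{S}$ contributes a non-zero module by Lemma \ref{lem_isolated}. This gives the inequality and completes the proof of Proposition \ref{prop_splitting}.
\end{proof}

\section{Curves in the support}\label{sec_curves}

All the results of the introduction come from the next proposition. Note that it allows some of the $n_i$ to be zero.

\begin{prop}\label{prop_key}
Suppose $X$ is the irreducible exterior of a link in a rational homology sphere $Y$, and the slopes $\la_i$ satisfy (\ref{eq_bound}). Suppose further that $\al\in H_2(X,\partial X)$ has $\partial\al=\sum n_i\la_i$ with every $n_i\geq0$, and that
$$0<n\leq x(\al),\quad{\rm where}~n=\sum_in_i.$$
Then there is a non-zero vector $r\in\mathbb{Z}^m$ so that, for $J=\{i~|~r_i\neq0\}$, the following hold.

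(1) For $j\notin J$, the slope $\la_j$ does not bound a disk in $X_J$.

(2) Every embedded oriented sphere $P\subset X_J$ satisfies $\sum_{i\in J}r_i(K_i^*\cdot P)=0$.

(3) We have $x(\al_J)\geq x(\al)-\sum_{i\in J}\sgn(r_i)\,n_i$.
\end{prop}

\begin{proof}
The inequality (\ref{eq_bound}) forces $\Delta(\mu_i,\la_i)\geq1$ for all $i$. Since $x(\al)>0$, the manifold $X$ is not a solid torus. By Theorem \ref{thm_norm}, there are two distinct spin${}^c$ structures, with $h_{\widehat{\al}}=x(\al)$ and $h_{\widehat{\al}}=-x(\al)$, whose complexes have the origin in their supports. By Proposition \ref{prop_splitting} and (\ref{eq_bound}), the origin cannot be isolated in both. Let $\s$ be one of the two for which it is not isolated.

Pick an irreducible curve in $\supp(C(\s))$ through the origin, and a formal parametrization of one of its branches there. Let $\K=\overline{\F}((z))$, and let $\nu$ be the order of vanishing in $z$. The parametrization is a point $p\in\K^{2m}$ with $p\neq0$, all of whose coordinates lie in $z\overline{\F}[[z]]$. The rank condition defining the support holds along the curve, so
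$$H_*(C(\s)|_p)\neq0.$$

{\bf Case 1.} Some product $U_i(p)V_i(p)$ is non-zero. By Lemma \ref{lem_infinity}, all the products equal some $w\neq0$. Hence $\nu(U_i(p))$ and $\nu(V_i(p))$ lie strictly between $0$ and $\nu(w)$. Apply $\nu$ to the two identities of that lemma, with $\be=\widehat{\al}$. As the $n_i$ are non-negative and not all zero, we obtain
$$|h_{\widehat{\al}}(\s)-n|<2n\quad{\rm and}\quad|h_{\widehat{\al}}(\s)+n|<2n.$$
One of the left sides equals $x(\al)+n$. So $x(\al)<n$, contrary to the hypothesis. This case does not occur.

{\bf Case 2.} Every product $U_i(p)V_i(p)$ is zero. Define $J$, $t_i$ and $e_i$ as in (\ref{eq_t}). Put $r_i=\nu(t_i)$ for $i\in J$, and $r_i=0$ otherwise. For $i\in J$, the integer $r_i$ is non-zero and has sign $e_i$.

Part (1) is Lemma \ref{lem_twisted}(1). Part (2) follows by applying $\nu$ to Lemma \ref{lem_twisted}(2). If $h_{\widehat{\al}}(\s)=x(\al)$, then part (3) follows from Lemma \ref{lem_twisted}(3). If $h_{\widehat{\al}}(\s)=-x(\al)$, then it follows after we replace $r$ by $-r$, which does not affect (1) or (2).
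\end{proof}

\section{Surfaces and slopes}
\subsection{Capping off a spanning surface}

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_quantitative}]
An L-space satisfies (\ref{eq_bound}), so it is enough to prove Theorem \ref{thm_quantitative}. Let $\al=[S]$. Every component of $S$ has positive genus, so
$$x(\al)=-\chi(S)\geq\sum_in_i>0.$$
For the same reason, no $S_J$ has a sphere or disk component. So, for every $J$,
\begin{equation}\label{eq_upper}
x(\al_J)\leq-\chi(S_J)=x(\al)-\sum_{i\in J}n_i.
\end{equation}

Now take $r$ and $J$ from Proposition \ref{prop_key}, and compare part (3) of that proposition with (\ref{eq_upper}). Since every $n_i$ is positive, we find that $r_i>0$ for all $i\in J$, and that equality holds in (\ref{eq_upper}). Hence $S_J$ is norm-minimizing. Part (2) of the theorem and the formula for $x(\al)$ follow as well.

It remains to show that $S_J$ is incompressible. A compression raises the Euler characteristic by $2$. As $S_J$ is norm-minimizing, the compression would have to create a disk or a sphere component. A disk has boundary $\la_j$ for some $j\notin J$, which is excluded by Proposition \ref{prop_key}(1). A sphere comes from a closed torus component of $S_J$, and is homologous to it. The intersection numbers of that torus with the $K_i^*$ are non-negative and not all zero, because $S$ has no closed component. This is excluded by Proposition \ref{prop_key}(2).
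\end{proof}

\subsection{Slopes with the same normal closure}

\begin{proof}[Proof of Theorem \ref{thm_magnus}]
Suppose first that a sphere in $X$ separates the $i$-th boundary torus from the $j$-th. Then $\la_i$ and $\la_j$ are conjugate into complementary free factors of $\pi_1(X)$. They can have the same normal closure only if both are trivial. Then all the slopes bound disks, and tubing two such disks together gives an annulus.

So we may assume that every essential sphere in $X$ cuts off a closed summand. Removing such summands preserves the hypotheses, since a connected summand of an L-space is an L-space. Hence we may assume that $X$ is irreducible. As $m\geq2$, its boundary is then incompressible.

Fix $i\neq j$. By Dehn's lemma, $\la_j$ bounds a disk in $X_{\{i\}}$. This holds for every such pair, so any vector $r$ given by Proposition \ref{prop_key} has $J=\{1,\dots,m\}$. The disk caps off to a sphere $P_{ij}\subset Z$ with
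$$K_j^*\cdot P_{ij}=1,\qquad K_i^*\cdot P_{ij}=a_{ij}$$
for some integer $a_{ij}$, and $P_{ij}$ misses the other cores. In particular, $\la_j+a_{ij}\la_i=0$ in $H_1(X)$.

{\bf Claim.} We have $a_{ij}=\pm1$.

If $\la_i\neq0$ in $H_1(X)$, then $\la_i=a_{ij}a_{ji}\la_i$ gives the claim, as $H_1(X)$ is torsion free. If $\la_i=0$, pick $\al$ with $\partial\al=\la_i$. A surface in this class with essential boundary has an odd number of boundary curves, and none of its components is a disk. So $x(\al)\geq1$, and Proposition \ref{prop_key} applies. Using its part (2) on $P_{ij}$ and $P_{ji}$, we get
$$r_j+a_{ij}r_i=0=r_i+a_{ji}r_j,$$
with $r_i\neq0$. So $a_{ij}a_{ji}=1$, and the claim follows.

Reverse $\la_i$ if necessary, so that $a_{ij}=1$. Now let $\al$ be the class of $P_{ij}\cap X$. Then $\partial\al=\la_i+\la_j$, and $\widehat{\al}$ is represented by a sphere. Suppose $x(\al)\geq2$, and apply Proposition \ref{prop_key}. Part (2) gives $r_i+r_j=0$, and then part (3) gives
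$$0=x(\widehat{\al})\geq x(\al),$$
which is a contradiction. Hence $x(\al)<2$.

Choose a norm-minimizing surface for $\al$ whose boundary is exactly $\la_i\cup\la_j$. If the two curves were on different components, each component would contribute at least $1$ to the norm. So they lie on a single component, and its genus must be zero. This is the desired annulus.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_two}]
As $L$ is non-split and $S$ is not an annulus, $S$ has no planar component. By Theorem \ref{thm_main}, we may assume that $S_{\{1,2\}}$ is norm-minimizing and incompressible. Let $\al=[S]$.

Suppose $\la_2$ does not bound a disk in $X_{\{1\}}$. Pick a norm-minimizing surface for $\al_{\{1\}}$ whose boundary is one copy of $\la_2$. The component with boundary has positive genus, so capping it off lowers the complexity by $1$. Therefore
$$x(\al_{\{1\}})\geq x(\al_{\{1,2\}})+1=-\chi(S_{\{1\}}),$$
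and $S_{\{1\}}$ is norm-minimizing. The boundary of a compressing disk for $S_{\{1\}}$ would be either parallel to $\la_2$ or essential in $S_{\{1,2\}}$. Both are impossible, so $S_{\{1\}}$ is incompressible. The same argument works with the two indices exchanged.

In the remaining case, each slope bounds a disk after filling along the other. By Theorem \ref{thm_magnus}, the slopes cobound an annulus. If its oriented boundary were $\la_1+\la_2$, it would represent $\al$, contradicting $x(\al)>0$. So its boundary is $\pm(\la_1-\la_2)$, and the components of $L$ are coherently parallel. Together with $\la_1+\la_2=0$ in $H_1(X)$, this gives $\la_1=0$. So the framing is zero.
\end{proof}

\subsection{Examples}\label{subsec_examples}

The first two examples show that the set $J$ cannot be prescribed. In both, $K\subset S^3$ is a non-trivial knot, $F$ is a minimal genus Seifert surface, and $K'$ is a $0$-framed push-off of $K$ disjoint from $F$. The surfaces $S$ below are norm-minimizing, because the Thurston norm is additive along incompressible tori.

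\begin{exmp}
Let $L=K\cup K'$, and let $S$ be two parallel copies of $F$. After surgery on either component, the other one bounds a disk. So the only possible choice is $J=\{1,2\}$. The exception in Corollary \ref{cor_two} is therefore needed.
\end{exmp}

\begin{exmp}
Let $K_1=K$, and let $K_2$ be an untwisted Whitehead double of $K'$. Let $S=F\sqcup F'$, where $F'$ is the genus one surface bounded by $K_2$ in a neighborhood of $K'$. After $0$-surgery on $K_1$, the surface $F'$ lies in a ball in which $K_2$ is unknotted. So $S_J$ is compressible whenever $1\in J$, and the only possible choice is $J=\{2\}$.
\end{exmp}

The last two examples concern the hypotheses.

\begin{exmp}
The Brieskorn sphere $Y=\Sigma(2,5,7)$ bounds a Mazur manifold \cite{AK}. So it contains a knot whose $0$-surgery is $S^1\times S^2$. The exterior is irreducible and is not a solid torus, and a capped Seifert surface must compress in $S^1\times S^2$. Since $\dim_{\F} HF_{\rm red}(Y)=2$, the constant in (\ref{eq_bound}) is sharp.
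\end{exmp}

\begin{exmp}
Let $K_1$ be the pattern of Gompf and Miyazaki \cite{GM}, placed in the exterior of an unknot $K_2$. In the $0$-surgery on $K_2$, the knot $K_1$ is isotopic to $S^1\times\{{\rm pt}\}$. It follows that the meridian of $K_1$ and the longitude of $K_2$ have the same normal closure. They do not cobound an annulus, as $K_2$ is not a meridian of $K_1$. So meridional slopes must be excluded from Theorem \ref{thm_magnus}.
\end{exmp}

\end{document}
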